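\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\Spin}{\mathrm{Spin}(7)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\e}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\begin{document}

\title{Non-formal manifolds with exceptional holonomy\\ and smallest possible second Betti number}
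\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We construct compact, simply connected, non-formal manifolds with holonomy $\Gtwo$ and $b_2=4$, and with holonomy $\Spin$ and $b_2=3$. Both values are optimal. The $\Gtwo$ example has the same rational cohomology algebra as a formal manifold with holonomy $\Gtwo$. All three manifolds come from one real Calabi--Yau threefold whose real locus is linked with a configuration of complex curves.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

Compact K\"ahler manifolds are formal \cite{DGMS}, and so are positive quaternionic-K\"ahler manifolds \cite{AK}. The same was conjectured in \cite{AK} for the exceptional holonomy groups. L.~Mart\'in-Merch\'an \cite{MM} disproved this for $\Gtwo$ with a simply connected example that has $b_2=11$. Starting from her example, Y.~Bazaikin \cite{Ba} obtained a non-formal manifold with holonomy $\Spin$ and $b_2=22$. He also reports a similar construction in a note posted by A.~Milivojevi\'c.

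In the opposite direction, a small second Betti number forces formality. By results of T.~Miller \cite{Mi} and G.~R.~Cavalcanti \cite{Ca}, a compact simply connected manifold with holonomy $\Gtwo$ or $\Spin$ is formal if $b_2\leq 2$. For $\Gtwo$, D.~Crowley and J.~Nordstr\"om \cite[Theorem 1.14]{CN} extended this to $b_2\le 3$. To our knowledge, the bound was not known to be sharp for either group. We show that it is sharp for both.

\begin{theorem}\label{theo:main}
The smallest second Betti number of a compact, simply connected, non-formal manifold is $4$ for holonomy $\Gtwo$ and $3$ for holonomy $\Spin$. More precisely:
\begin{enumerate}
\item There are compact simply connected manifolds $Y$ and $Y'$ with holonomy $\Gtwo$, with $b_2=4$ and with isomorphic rational cohomology algebras, such that $Y$ is non-formal and $Y'$ is formal.
\item There is a compact simply connected manifold $M$ with holonomy $\Spin$ and $b_2=3$ that is non-formal.
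\end{enumerate}
Both $Y$ and $M$ carry a non-vanishing triple Massey product of degree-$2$ classes.
\end{theorem}

In particular, the cohomology algebra of a holonomy $\Gtwo$ manifold does not determine its rational homotopy type.

The examples in \cite{MM,Ba} resolve flat orbifolds. Ours start from a Calabi--Yau threefold $Z$ with an antiholomorphic involution $\sigma$. It is a double cover of a real threefold $Q$, which is the blow-up of a quadric bundle along two conjugate pairs of lines. The manifolds $Y$ and $Y'$ are two resolutions of $(Z\times S^1)/\Z_2$ by the method of D.~Joyce and S.~Karigiannis \cite{JK}. The manifold $M$ is a generalised connected sum of the type proposed by A.~Braun and S.~Sch\"afer-Nameki \cite{BS}: we glue an asymptotically cylindrical Calabi--Yau fourfold to the product of a circle with a resolution of $(Z\times\R)/\Z_2$. Three properties of $Q$ are responsible for the result.
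\begin{enumerate}
\item The $\sigma$-invariant part of $H^2(Q)$ has a basis $u_1,u_2$ with $u_1^2=u_2^2$.
\item The real locus $L$ of $Q$ is null-homologous, and it has non-zero linking number with a cycle dual to $u_1^2-u_2^2$.
\item $L$ is a torus bundle over a circle with monodromy $-1$. Each singular component can therefore be resolved in two ways, and only one of them increases $b_2$.
\end{enumerate}

The idea that linking produces Massey products on a resolution is due to Mart\'in-Merch\'an \cite{MM,MM2}. In those papers the linked cycles both lie in the singular locus, whereas here one of them lies in the smooth part. The harmonic $1$-forms required by \cite{JK} come from a K3 fibration of $Z$. Such forms on real loci of K3-fibred threefolds are the subject of recent work of S.-K.~Chiu, D.~Platt and C.~Spicer \cite{CPS}; we include a proof of the version that we need.

Section \ref{sec:manifolds} constructs $Y$, $Y'$ and $M$ with their torsion-free structures. Section \ref{sec:nonformality} computes their cohomology and decides their formality. Coefficients are real unless we say otherwise.

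\section{Simply connected compact manifolds with exceptional holonomy}\label{sec:manifolds}

Let $P\to\CP^1$ be the $\CP^3$-bundle with coordinates $s=(s_0,s_1)\neq0$ and $(x,v)=(x_1,x_2,v_0,v_1)\neq 0$, where $(s,x,v)\sim(\lambda s,\lambda^{-1}\mu x,\mu v)$ for $\lambda,\mu\in\C^*$. Write $F$ and $H$ for the classes of $\{s_0=0\}$ and $\{v_0=0\}$. The sections $s_ix_j,v_0,v_1$ of $H$ define a map $P\to\CP^5$ that embeds each fibre $P_s$ linearly. Put
\begin{equation}\label{eqn:Q0}
Q_0=\{q_1(s)x_1^2-q_2(s)x_2^2=v_0v_1\}\subset P,\qquad q_1=s_0^2+s_1^2,\quad q_2=s_0^2+2s_1^2 .
\end{equation}
The four roots of $q_1q_2$ are simple and non-real. Hence $Q_0$ is smooth, and its fibres are smooth quadrics apart from four cones over non-real points. It is rational, because it has a section. The fibres are irreducible and the monodromy exchanges the two rulings, so $H^2(Q_0)=\la H,F\ra$. Moreover $-K_{Q_0}=2H$ and $H^3=4$. We denote complex conjugation by $\sigma$.

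Let $c_1=1+i$, $c_2=-c_1$, $c_3=\bar c_1$ and $c_4=\bar c_2$. Factor $q_1-2iq_2=\ell m$ into linear forms. Set $(\ell_j,m_j)=(\ell,m)$ for $j=1,2$ and $(\ell_j,m_j)=(\bar\ell,\bar m)$ for $j=3,4$. Given $k_1,k_2\in\C^*$, put $k_3=\bar k_1$ and $k_4=\bar k_2$. Then
\begin{equation}\label{eqn:lines}
p_j(s)=\bigl(s;\ 1,\ c_j,\ k_j\ell_j(s),\ k_j^{-1}m_j(s)\bigr),\qquad j=1,\dots,4,
\end{equation}
are sections of $Q_0$. Their images $\Gamma_j$ are disjoint, have no real points, and map to lines in $\CP^5$. Also $\sigma(\Gamma_1)=\Gamma_3$ and $\sigma(\Gamma_2)=\Gamma_4$.

\begin{lem}\label{lem:general}
We can choose $k_1,k_2$ so that:
\begin{enumerate}
\item Any three of the lines $\Gamma_j$ span $\CP^5$.
\item For general $s$, the points $p_j(s)$ are not coplanar, and no two of them lie on a line contained in the quadric.
\end{enumerate}
\end{lem}
\begin{proof}
Each requirement is the non-vanishing of a Laurent polynomial in $k_1,\dots,k_4$. The points $(k_1,k_2,\bar k_1,\bar k_2)$ are Zariski dense in $(\C^*)^4$, so it suffices to find a non-zero coefficient in each polynomial.

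For a triple of indices, let $\sum n_j(1,c_j)=0$ be the linear relation among the three vectors; all $n_j$ are non-zero. The three lines span $\CP^5$ exactly when the linear forms $\sum n_jk_j\ell_j$ and $\sum n_jk_j^{-1}m_j$ are independent. The triple contains some $i\in\{1,2\}$ and some $j\in\{3,4\}$. The coefficient of $k_i/k_j$ in the determinant is $n_in_j\,\ell\wedge\bar m$. It is non-zero because $q_1-2iq_2$ and $q_1+2iq_2$ have no common root.

For the second claim, fix $s$ where no $\ell_j$ or $m_j$ vanishes. In the determinant of the four points, and in the polar form of the quadric evaluated on $p_i(s),p_j(s)$, the coefficient of $k_i/k_j$ is a non-zero multiple of $\ell_i(s)m_j(s)$.
\end{proof}

Let $Q$ be the blow-up of $Q_0$ along $\Gamma_1,\dots,\Gamma_4$, with exceptional divisors $E_j$ and fibres $R_s$. The involution $\sigma$ lifts to $Q$, and we write $L$ for its fixed locus. The classes $H,F,E_1,\dots,E_4$ form a basis of $H^2(Q)$, and
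\begin{equation}\label{eqn:sigma}
H^2(Q)^\sigma=\la E_1-E_3,\ E_2-E_4\ra,
\end{equation}
since $\sigma^*$ sends the class of a divisor to minus the class of its conjugate. The normal bundle of $\Gamma_j$ has degree $2H\cdot\Gamma_j-2=0$. Therefore
\begin{equation}\label{eqn:numbers}
E_j^2H=E_j^2F=-1,\qquad E_j^3=0,\qquad (-K_Q)^3=8,\qquad (-K_Q)^2F=4 .
\end{equation}

\begin{lem}\label{lem:anticanonical}
The system $|-K_Q|$ is base point free and embeds the general fibre $R_s$. The morphism that it defines is generically finite and contracts no divisor to a point.
\end{lem}
\begin{proof}
The quadrics of $\CP^5$ containing the four lines form a vector space $I$ of dimension at least $21-12=9$. They give sections of $-K_Q=2H-\sum E_j$. Fix any $s$. We compute the kernel of the restriction of $I$ to $P_s$.

The space $P_s$ is cut out by two linear forms $y_1,y_2$ with $y_2=c_jy_1$ on $\Gamma_j$. A quadric $y_1w_1+y_2w_2$ contains $\Gamma_j$ exactly when the linear form $w_1+c_jw_2$ vanishes on the plane $U_j\subset\C^6$ over $\Gamma_j$. Since $\C^6=U_1\oplus U_2\oplus U_3$, the conditions for $j\le3$ determine $w_1$ from $w_2$. The condition for $j=4$ then says that $w_2$ vanishes on the image of $U_4$ under the automorphism that acts on $U_j$ as $c_4-c_j$ for $j\le 3$. So the pairs $(w_1,w_2)$ form a $4$-dimensional space. The pair $(y_2,-y_1)$ gives the zero quadric, and the kernel has dimension $3$.

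The image thus has dimension at least $6$. No three of the points $p_j(s)$ are collinear, by Lemma \ref{lem:general}(1). Hence the quadrics of $P_s$ through these points form a $6$-dimensional space and generate their ideal sheaf. All of them come from $I$, so $|-K_Q|$ has no base point on $R_s$. For general $s$, Lemma \ref{lem:general}(2) says that $R_s$ is a quartic del Pezzo surface, and we have obtained its anticanonical embedding.

The morphism is generically finite by \eqref{eqn:numbers}. A prime divisor contracted to a point cannot meet the general fibre, so it is one of the irreducible surfaces $R_s$. This contradicts $(-K_Q)^2F=4$.
\end{proof}

\begin{lem}\label{lem:cover}
Let $B'\to B$ be a double cover of $B=Q$ branched along a smooth member of $|-2K_Q|$, or of $B=Q\times\CP^1$ branched along a smooth member of $|-2K_Q\boxtimes\mathcal O(2)|$. Then $H^k(B)\to H^k(B')$ is an isomorphism for $k\neq\dim_\C B$.
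\end{lem}
\begin{proof}
The cokernel is $H^k_c(U;\mathcal L)$, where $U$ is the complement of the branch divisor and $\mathcal L$ is a local system of rank one. By Lemma \ref{lem:anticanonical}, the linear system defines a semismall morphism. So $U$ is proper and semismall over an affine variety, and the direct image of $\mathcal L[\dim_\C B]$ is perverse \cite{dCM}. Artin's vanishing theorem gives $H^k_c(U;\mathcal L)=0$ for $k<\dim_\C B$. The remaining degrees follow from Poincar\'e duality on $B$ and $B'$.
\end{proof}

We will use the following observation twice.
\begin{itemize}
\item[$(\ast)$] A connected complex manifold is simply connected if it maps properly onto $\CP^1$ or $\C$ with reduced fibres and simply connected general fibre.
\end{itemize}
Indeed, its fundamental group is normally generated by lifts of small loops around the critical values. Each lift can be chosen to bound a disc transverse to the singular fibre.

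On $L$, the bundle $-2K_Q$ is the square of a real line bundle. A real section of it therefore has a well-defined sign.

\begin{proposition}\label{prop:Z}
There is a real section $f$ of $-2K_Q$, positive on $L$, such that the double cover $\pi\colon Z=\{w^2=f\}\to Q$ is a smooth simply connected threefold with trivial canonical bundle, and the fibres of $Z\to\CP^1$ over $\RP^1$ are smooth K3 surfaces.
\end{proposition}
\begin{proof}
Let $V=H^0(Q,-2K_Q)$. The sum of the squares of a real basis of $H^0(Q,-K_Q)$ is positive on $L$. So the real sections that are positive on $L$ form a non-empty open subset of the real points of $V$, which is Zariski dense in $V$. A general $f\in V$ has a smooth zero set and does not vanish identically on any fibre.

For smooth $R_s$, let $D_s\subset V$ be the set of those $f$ for which $\{f=0\}\cap R_s$ has more than one singular point. By Bertini's theorem, $D_s$ has codimension at least $1$. For general $s$, the system $V$ embeds $R_s$, and $D_s$ has codimension at least $2$. This is because, when the dual variety is a hypersurface, a general tangent hyperplane is tangent at only one point \cite[Chapter 1]{GKZ}. Hence a general $f$ lies in no $D_s$.

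Take such an $f$, real and positive on $L$. For real $s$, a singular point of $\{f=0\}\cap R_s$ would be unique, hence real. This is impossible because $f$ has no zero on $L$. So the fibres over $\RP^1$ are smooth, and they are K3 surfaces. Adjunction gives $K_Z=0$, and $(\ast)$ gives $\pi_1(Z)=1$.
\end{proof}

We lift $\sigma$ to $Z$ by $w\mapsto\bar w$. Fix an ample class $D$ on $Q$ with $\sigma^*D=-D$. Let $g_n$ be the Ricci-flat K\"ahler metric on $Z$ in the class $\pi^*(D+nF)$, with K\"ahler form $\omega$. By uniqueness, $\sigma$ is an isometry. Choose a normalised holomorphic volume form $\Omega$ with $\sigma^*\Omega=\bar\Omega$. The torsion-free $\Gtwo$ structure and involution
\[
\varphi=dt\wedge\omega+\re\Omega,\qquad \iota(z,t)=(\sigma(z),-t)
\]
are defined on $Z\times\R$ and on $Z\times\R/2\Z$, and $\iota^*\varphi=\varphi$. We will resolve the orbifolds
\[
X_-=(Z\times\R)/\iota,\qquad X=(Z\times\R/2\Z)/\iota .
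\]

\subsection{Singular locus}\label{sec:sing}

The blow-up does not change the real locus, so we may describe $L$ inside $Q_0$. For $s=(\cos\vartheta,\sin\vartheta)$, put $\xi_\pm=\sqrt{q_1}\,x_1\pm\sqrt{q_2}\,x_2$. The fibre $\xi_+\xi_-=v_0v_1$ is identified with $\CP^1\times\CP^1$ by
\[
z_1=v_0/\xi_+=\xi_-/v_1,\qquad z_2=v_0/\xi_-=\xi_+/v_1 .
\]
Since $(s,x,v)\sim(-s,-x,v)$, the part of $Q_0$ over $\RP^1$ is
\begin{equation}\label{eqn:W}
W=\bigl([0,\pi]\times\CP^1\times\CP^1\bigr)\big/\,(0,z_1,z_2)\sim(\pi,-z_1,-z_2),
\end{equation}
and $L=\{z_1,z_2\in\RP^1\}$. Thus $L$ is a torus bundle over $\RP^1$ whose monodromy acts as $-1$ on $H^1(T^2)$. It is orientable and $b_1(L)=1$. Let $\cZ$ be the flat real line bundle on $L$ pulled back from the M\"obius bundle of $\RP^1$. Then $H^0(L;\cZ)=0$, and restriction to a fibre is an isomorphism $H^1(L;\cZ)\cong H^1(T^2)$.

As $L$ is orientable and $f>0$ on it, the fixed locus of $\sigma$ in $Z$ consists of two copies $L_1,L_2$ of $L$. We orient them by $\re\Omega$. The deck involution of $\pi$ exchanges them and changes the sign of $\Omega$. So we can orient $L$ in such a way that
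\begin{equation}\label{eqn:orient}
\pi_*[L_1]=[L],\qquad \pi_*[L_2]=-[L],\qquad [L_1]-[L_2]\text{ is the transfer of }[L].
\end{equation}
The singular locus of $X_-$ has the two components $L_i\times\{0\}$. That of $X$ has the four components $L_i\times\{0\}$ and $L_i\times\{1\}$.

\begin{proposition}\label{prop:harmonic}
For large $n$, each $(L_i,g_n)$ carries a nowhere-vanishing harmonic $1$-form, and also a nowhere-vanishing harmonic $1$-form with values in $\cZ$.
\end{proposition}
\begin{proof}
We first recall how $g_n$ degenerates; compare \cite{TZ}. Near the smooth fibres over $\RP^1$, the metric $g_n$ is uniformly equivalent to $g_0+n\,g_{\CP^1}$ \cite{To,GTZ}. Take a sequence of base points over $\RP^1$ and stretch the coordinate of $\CP^1$ by $\sqrt n$ around them. By the local estimates for Ricci-flat K\"ahler metrics, a subsequence converges smoothly on compact sets. The limit is a Ricci-flat K\"ahler metric on $\C\times Z_s$, for some real $s$, that is uniformly equivalent to a product. Since $Z_s$ is a K3 surface, Hein's Liouville theorem \cite{He} says that it is a product. Therefore, for any base points in $L_i$, a subsequence of $(L_i,g_n)$ converges smoothly, and compatibly with the fibration, to a Riemannian product $\R\times\Sigma$, where $\Sigma$ is a $2$-torus.

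Fix a non-zero class in $H^1(L_i)$ or in $H^1(L_i;\cZ)$. Let $\lambda_n$ be its harmonic representative, rescaled so that $\sup|\lambda_n|=1$. Along a subsequence as above, $\lambda_n$ subconverges smoothly to a bounded harmonic form on $\R\times\Sigma$. Such a form equals $c\,dr+\beta$, where $r$ is the coordinate of $\R$, $c$ is constant and $\beta$ is harmonic on $\Sigma$.

Consider the flux $\int_\Sigma*\lambda_n$ and the class $[\lambda_n|_\Sigma]$. Both are locally constant as $\Sigma$ runs through the fibres of $L_i\to\RP^1$. In the untwisted case the class is zero, so $\beta=0$ in every limit. In the twisted case the flux is a flat section of the M\"obius bundle, hence zero, so $c=0$ in every limit. A non-zero harmonic $1$-form on a Riemannian $2$-torus has no zeros. In both cases, then, a limit with a zero vanishes identically.

Suppose that $\lambda_n$ has a zero for infinitely many $n$. Taking these zeros as base points, we see that the flux and the class tend to zero along a subsequence. Every limit of this subsequence then has $c=0$ and $\beta=0$. This is false for base points where $|\lambda_n|=1$.
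\end{proof}

We fix such an $n$ from now on.

\subsection{Resolution}\label{sec:resolution}

We use \cite[Theorem 1.1 and \S\S6.5--6.6]{JK} in the following form. Consider a compact torsion-free $\Gtwo$ manifold with an involution preserving its structure. Suppose that each component $N$ of the fixed locus has a nowhere-vanishing harmonic $1$-form with values in a flat line bundle $\cZ_N$ with holonomy in $\{\pm1\}$. Then the quotient has a resolution by Eguchi--Hanson spaces that has the same fundamental group and carries a torsion-free $\Gtwo$ structure. The preimage $S_N$ of $N$ is an $S^2$-bundle, and $\cZ_N$ is the orientation bundle of its fibres.

By Proposition \ref{prop:harmonic}, each of our singular components can be resolved with $\cZ_N$ trivial or with $\cZ_N=\cZ$. We call it \emph{untwisted} or \emph{twisted} accordingly. We define three resolutions by listing their untwisted components; all the other components are twisted.
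\[
\begin{array}{ll}
Y\to X: & N=L_1\times\{0\}\ \text{ and }\ N'=L_2\times\{0\},\\
Y'\to X: & N=L_1\times\{0\}\ \text{ and }\ N'=L_1\times\{1\},\\
Y_-\to X_-: & N=L_1\times\{0\}.
\end{array}
\]

\begin{theorem}\label{theo:G2}
The manifolds $Y$ and $Y'$ are simply connected and admit metrics with holonomy $\Gtwo$. The manifold $Y_-$ is simply connected, and it admits a torsion-free $\Gtwo$ structure that is exponentially asymptotic to $(Z\times\R_+,\varphi)$.
\end{theorem}
\begin{proof}
Both $X$ and $X_-$ are quotients of the simply connected manifold $Z\times\R$ by groups generated by involutions with fixed points. They are therefore simply connected \cite{Ar}, and so are their resolutions. For $Y$ and $Y'$, the holonomy is $\Gtwo$ by \cite[Proposition 10.2.2]{Jo}.

For $Y_-$ we use the approximate solutions constructed in \cite[\S6]{JK} on a resolution of $X$. For small $\e$, these consist of a closed $\Gtwo$ structure $\varphi_\e$ and a closed $4$-form $\psi_\e$, which equal $\varphi$ and $*\varphi$ outside a small neighbourhood of the exceptional set. For some $\delta,C>0$, the form $\chi=\varphi_\e-*\psi_\e$ and the metric of $\varphi_\e$ satisfy
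\begin{equation}\label{eqn:estimates}
\|\chi\|_{C^0}\le C\e^{\delta},\quad \|\chi\|_{L^2}\le C\e^{7/2+\delta},\quad \|d^*\chi\|_{L^{14}}\le C\e^{\delta-1/2},\quad \mathrm{inj}\ge \e/C,\quad |\mathrm{Rm}|\le C\e^{-2}.
\end{equation}
Keep the part $|t|\le1/2$ and attach the cylinder $Z\times[1/2,\infty)$. We get a closed $\Gtwo$ structure on $Y_-$ that is cylindrical on the end. The form $\chi$ is compactly supported, $d^*\chi=d^*\varphi_\e$, and \eqref{eqn:estimates} still holds.

Multiplying lengths by $\e^{2\delta-1}$ turns \eqref{eqn:estimates} into the same inequalities with $\e^{2\delta}$ in place of $\e$ and $1/2$ in place of $\delta$. These are the hypotheses of \cite[Theorem 3.1]{KN}, whose constants do not depend on the manifold. For small $\e$, that theorem makes the structure torsion-free by adding an exact form that decays exponentially with all its derivatives. Finally, we undo the rescaling.
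\end{proof}

\subsection{Gluing}\label{sec:gluing}

Let $[r_0:r_1]$ be coordinates on a second copy of $\CP^1$. For general $f_1,f_2\in H^0(Q,-2K_Q)$, consider the double cover
\[
\overline M=\{w^2=f\,r_0^2+f_1\,r_0r_1+f_2\,r_1^2\}\longrightarrow Q\times\CP^1 .
\]
It is smooth by Bertini's theorem and the smoothness of $\{f=0\}$. The projection $\overline M\to\CP^1$ has reduced fibres, and the fibre $r_1=0$ is $Z$. By adjunction, $Z$ is an anticanonical divisor. The complement $M_+=\overline M-Z$ is simply connected by $(\ast)$.

The divisor $Z$ has trivial normal bundle, and $[\omega]$ is the restriction of a K\"ahler class of $\overline M$. By \cite[Theorem D]{HHN}, $M_+$ has a Calabi--Yau structure $(\omega_+,\Omega_+)$ that is exponentially asymptotic to a cylinder $\R_+\times S^1\times Z$, with the metric $g_n$ on $Z$. Let $\theta$ be the arc length on this circle. After changing the phase of $\Omega_+$, the limit is
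\[
\bigl(dt\wedge d\theta+\omega,\ -i(dt+i\,d\theta)\wedge\Omega\bigr).
\]
Truncate the ends of $M_+$ and $Y_-\times S^1$ at $t=T+1$, using the same circle on both sides. Let $M$ be the closed manifold obtained by identifying the regions $|t-T|\le 1$ through $t\mapsto 2T-t$.

\begin{theorem}\label{theo:Spin7}
The manifold $M$ is simply connected and admits a torsion-free $\Spin$ structure.
\end{theorem}
\begin{proof}
The group $\pi_1(Y_-\times S^1)$ is generated by a circle in the neck, and $\pi_1(M_+)=1$. Hence $\pi_1(M)=1$.

Let $\varphi_-$ be the structure on $Y_-$ given by Theorem \ref{theo:G2}. The two pieces carry the torsion-free $\Spin$ structures $\frac12\omega_+^2+\re\Omega_+$ and $d\theta\wedge\varphi_-+*\varphi_-$. Recall that $*\varphi=\frac12\omega^2-dt\wedge\im\Omega$. In the coordinate $t$ of $M_+$, both structures have the limit
\[
\tfrac12\omega^2+dt\wedge d\theta\wedge\omega+dt\wedge\im\Omega+d\theta\wedge\re\Omega .
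\]
On its end, each structure differs from this limit by the differential of an exponentially decaying form. Cutting off these primitives gives a closed $4$-form on $M$. By pointwise projection we write it as $\Phi_T+\phi_T$, where $\Phi_T$ is a $\Spin$ structure. The error $\phi_T$ is supported in a region of bounded volume and tends to zero in $C^1$ as $T\to\infty$. The curvature of $\Phi_T$ is bounded above, and its injectivity radius below, uniformly in $T$.

We apply \cite[Theorem 13.6.1]{Jo}. Given $C$, it provides $\e_0$ with the following property. A compact $8$-manifold has a torsion-free $\Spin$ structure if it has a $\Spin$ structure $\Phi$ and a $4$-form $\phi$ such that $d\Phi+d\phi=0$ and, for some $\e\le \e_0$,
\[
\|\phi\|_{L^2}\le C\e^{13/3},\qquad\|d\phi\|_{L^{10}}\le C\e^{7/5},\qquad\mathrm{inj}\ge\e/C,\qquad|\mathrm{Rm}|\le C\e^{-2}.
\]
These inequalities hold if we first fix a small $\e$ and then take $T$ large.
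\end{proof}

We determine the holonomy of $M$ at the end of section \ref{sec:massey}.

\section{Nonformality of the constructed manifolds}\label{sec:nonformality}

\subsection{Cohomology groups}\label{sec:groups}

Let $\widehat X$ be the orbifold obtained by using $X_-$ instead of $Y_-$ in the definition of $M$. Then $M$ resolves $\widehat X$ along $L_1\times S^1$, which is untwisted, and $L_2\times S^1$, which is twisted.

Let $\rho\colon\widetilde O\to O$ be any of the resolutions $Y\to X$, $Y'\to X$ and $M\to\widehat X$. It has degree one and $O$ satisfies Poincar\'e duality, so $\rho^*$ is injective. The Leray spectral sequence then gives exact sequences
\begin{equation}\label{eqn:cohom}
0\longrightarrow H^k(O)\stackrel{\rho^*}{\longrightarrow}H^k(\widetilde O)\longrightarrow\bigoplus_N H^{k-2}(N;\cZ_N)\longrightarrow0,
\end{equation}
where $N$ runs through the singular components; compare \cite[Proposition 6.1]{JK}. Let $\tau_N$ be a Thom form of $S_N$, with values in $\cZ_N$ and supported in a small tubular neighbourhood. Let $\pr$ be the projection of that neighbourhood to $N$. The forms $\pr^*\beta\wedge\tau_N$, with $\beta$ closed and $\cZ_N$-valued, span a complement of the image of $\rho^*$.

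\begin{proposition}\label{prop:betti}
We have $H^2(X)\cong H^2(\widehat X)\cong H^2(Q)^\sigma$. Moreover, $b_2(Y)=b_2(Y')=4$, $b_3(Y)=b_3(Y')$ and $b_2(M)=3$. The pullback $H^3(Q)\to H^3(M_+)$ is surjective.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:cover}, $H^1(Z)=0$ and $H^2(Z)=H^2(Q)$. Hence $H^2(X)=H^2(Q)^\sigma$. The same lemma gives $H^2(\overline M)=H^2(Q)\oplus\la [Z]\ra$ and $H^3(\overline M)=H^3(Q)$. Consider the Gysin sequence
\[
H^0(Z)\to H^2(\overline M)\to H^2(M_+)\to 0\to H^3(\overline M)\to H^3(M_+)\to H^2(Z)\to H^4(\overline M).
\]
The last map factors through the injections $H^2(Q)\to H^4(Q\times\CP^1)\to H^4(\overline M)$. So $H^3(Q)\to H^3(M_+)$ is surjective. Also $H^2(M_+)=H^2(Q)$, and it restricts isomorphically onto $H^2(Z\times S^1)$.

Now apply the Mayer--Vietoris sequence to $\widehat X=M_+\cup(X_-\times S^1)$. The group $H^1(Z\times S^1)$ comes from $X_-\times S^1$, so $H^2(\widehat X)\cong H^2(X_-\times S^1)=H^2(Q)^\sigma$. This space has dimension $2$ by \eqref{eqn:sigma}. In \eqref{eqn:cohom}, an untwisted component contributes $1$ to $b_2$ and a twisted one contributes $0$. Finally, $Y$ and $Y'$ each have two components of each kind, so their Betti numbers agree.
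\end{proof}

\subsection{Algebra structure}\label{sec:prod}

The products of the exceptional classes are computed as in \cite{MM,MM2}. We need only the following integrals.

\begin{lem}\label{lem:integrals}
Let $N$ be an untwisted component of $Y$, $Y'$ or $Y_-$. For closed forms $\beta_3,\beta_1$ on $N$ of degrees $3$ and $1$,
\[
\int \pr^*\beta_3\wedge\tau_N^2=-2\int_N\beta_3,\qquad \int\pr^*\beta_1\wedge\tau_N^3=0 .
\]
\end{lem}
\begin{proof}
The form $\varphi$ identifies $T^*N$ with the self-dual $2$-forms on the normal bundle $\nu$ of $N$. The harmonic form $\lambda$ therefore defines a complex structure on $\nu$, and $\det_\C\nu\cong\ker\lambda$ up to orientation. We have $S_N=\mathbb P(\nu)$, with normal bundle $\mathcal O(-2)$. The Euler class $e=[\tau_N]|_{S_N}$ has degree $-2$ on the fibres, which gives the first formula.

Since $b_1(N)=1$, the leaves of $\ker\lambda$ are the fibres of a fibration over a circle, and they generate $H_2(N)$. They are tori, because $N$ is aspherical and $\pi_1(N)$ is solvable. Hence $c_1(\nu)=0$ in real cohomology. As $c_2(\nu)=0$ for dimensional reasons, $e^2=0$. This gives the second formula.
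\end{proof}

The next result contains the linking number on which the Massey products depend.

\begin{proposition}\label{prop:link}
The class $[L]\in H_3(Q)$ is zero. There are $\sigma$-invariant forms $u_1,u_2\in\Omega^2(Q)$ and $\alpha\in\Omega^3(Q)$ such that:
\begin{enumerate}
\item The forms $u_1,u_2$ are closed and represent $E_1-E_3$ and $E_2-E_4$. Their supports are disjoint from each other and from $L$.
\item $d\alpha=u_1^2-u_2^2$ and $\int_L\alpha\neq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose Thom forms $e_j$ of $E_j$ with disjoint supports that avoid $L$, and such that $\sigma^*e_1=-e_3$ and $\sigma^*e_2=-e_4$. Put $u_1=e_1-e_3$ and $u_2=e_2-e_4$. By \eqref{eqn:numbers}, the four classes $E_j^2$ pair in the same way with $H^2(Q)$, so they are equal. Hence
\[
u_1^2-u_2^2=e_1^2+e_3^2-e_2^2-e_4^2=d\alpha
\]
for some $\alpha$. By averaging, we may take $\alpha$ to be $\sigma$-invariant.

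Let $h(z)=\im z/(1+|z|^2)$. This is a smooth odd function on $\CP^1$ that vanishes transversely along $\RP^1$. In the coordinates \eqref{eqn:W}, the map
\[
g=[h(z_1):h(z_2)]\colon W-L\longrightarrow\RP^1
\]
is well defined. The fibre $\mathcal C=g^{-1}[1:0]$ is a properly embedded $4$-dimensional submanifold of $Q_0-L$. It is co-oriented by $g$ and by a choice of side of $W$. Let $\kappa\in H^2(Q_0-L)$ be its Poincar\'e dual. In a plane normal to $L$ in $W$, with coordinates $h(z_1),h(z_2)$, the set $\mathcal C$ consists of two opposite rays, both co-oriented counterclockwise. So the closure of $\mathcal C$ is a chain with boundary $\pm2L$.

The pullback of $\kappa$ to $Q-L$ is therefore dual to a class in $H_4(Q,L)$ with boundary $\pm2[L]$. This shows that $[L]=0$. By Stokes' theorem,
\begin{equation}\label{eqn:stokes}
\pm2\int_L\alpha=\int_Q\kappa\wedge(e_1^2+e_3^2-e_2^2-e_4^2)=-\kappa\cdot(\Gamma_1+\Gamma_3-\Gamma_2-\Gamma_4).
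\end{equation}
Up to a common sign, $\kappa\cdot\Gamma_j$ is the degree $d_j$ of the map $\RP^1\to\RP^1$, $s\mapsto g(p_j(s))$. We make three observations about these degrees.
\begin{enumerate}
\item By \eqref{eqn:W}, the non-zero vector $(h(z_1),h(z_2))$ along $p_j$ takes opposite values at $\vartheta=0$ and $\vartheta=\pi$. So $d_j$ is odd.
\item Conjugation changes the sign of both components of this vector. So $d_3=d_1$ and $d_4=d_2$.
\item The section $p_j$ avoids $L$ for every $k_j\in\C^*$, so $d_j$ does not depend on $k_j$. When $k_1=k_2$, the involution $x_2\mapsto-x_2$ takes $p_1$ to $p_2$. It exchanges $z_1$ and $z_2$, so $d_2=-d_1$.
\end{enumerate}
The right-hand side of \eqref{eqn:stokes} is thus $\pm4d_1$, which is not zero.
\end{proof}

We now transfer these forms to $Y$, $Y'$ and $M$, keeping their names. Their pullbacks to $Z\times\R$ are $\iota$-invariant, so they descend to $X$ and $X_-$. After a homotopy, the map $M_+\to Q$ factors through the projection to $Z$ on the end, so they also define forms on $\widehat X$. Near the singular loci, $u_1$ and $u_2$ vanish and $\alpha$ is closed. We add to $\alpha$ an exact form supported there, so that $\alpha$ becomes a pullback from each singular component on a neighbourhood of that component; compare \cite[\S3.1]{MM}. All three forms are then smooth on the resolutions, and they still satisfy $d\alpha=u_1^2-u_2^2$. We take the supports of the forms $\tau_N$ inside these neighbourhoods.

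On $Y$ and $Y'$, write $\bx=[\tau_N]$ and $\bx'=[\tau_{N'}]$. On $M$, write $\tau$ for the pullback of the form $\tau_N$ of $Y_-$, and $\bx=[\tau]$.

\begin{lem}\label{lem:relations}
On $Y$ and on $Y'$ we have $\bx^2=\bx'^2$. On $M$, the form $\tau^2\wedge d\theta$ is exact.
\end{lem}
\begin{proof}
In each case we pair with $H^3$ and use Poincar\'e duality. By Lemma \ref{lem:integrals}, the classes $\bx^2$, $\bx'^2$ and $[\tau^2\wedge d\theta]$ pair trivially with the exceptional classes of degree $3$ in \eqref{eqn:cohom}. It remains to consider the classes that come from the orbifold.

For $\gamma\in H^3(X)$, the pairing with $\bx^2-\bx'^2$ is $-2(\int_N\gamma-\int_{N'}\gamma)$. For $Y'$, the cycles $N$ and $N'$ are clearly homologous. For $Y$, they are homologous by \eqref{eqn:orient} and Proposition \ref{prop:link}.

For $\gamma\in H^3(\widehat X)$, the pairing with $\tau^2\wedge d\theta$ is a multiple of the integral of $\gamma$ over $L_1\times\{\mathrm{pt}\}$. Move this cycle into the neck, which lies in $M_+$. By Proposition \ref{prop:betti}, $\gamma|_{M_+}$ is the pullback of some $\gamma'\in H^3(Q)$. The integral equals $\int_L\gamma'$, which is zero because $[L]=0$.
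\end{proof}

\subsection{Non-vanishing triple Massey products}\label{sec:massey}

Let $a,b,c$ be closed $2$-forms on a closed oriented manifold, with $a\wedge b=d\alpha$ and $b\wedge c=0$. The triple Massey product $\la[a],[b],[c]\ra$ is the class of $\alpha\wedge c$ modulo $[a]H^3+[c]H^3$. All such products vanish on a formal manifold. Suppose that a closed form $y$ satisfies
\begin{equation}\label{eqn:detect}
[a\wedge y]=0,\qquad[c\wedge y]=0,\qquad\int\alpha\wedge c\wedge y\neq0 .
\end{equation}
Then multiplication by $[y]$ annihilates the indeterminacy but not $[\alpha\wedge c]$, so the product does not vanish. This way of detecting a Massey product is also used in \cite{Ba}.

\begin{theorem}\label{theo:non-formal}
The triple Massey products
\[
\la[u_1+u_2],[u_1-u_2],\bx+\bx'\ra\ \text{ on }Y\qquad\text{and}\qquad\la[u_1+u_2],[u_1-u_2],\bx\ra\ \text{ on }M
\]
do not vanish. Hence $Y$ and $M$ are non-formal.
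\end{theorem}
\begin{proof}
Put $a=u_1+u_2$ and $b=u_1-u_2$, so that $a\wedge b=d\alpha$. Both forms vanish on the supports of the Thom forms.

On $Y$, take $c=\tau_N+\tau_{N'}$ and $y=\tau_N-\tau_{N'}$. Then $b\wedge c=0$ and $a\wedge y=0$. Also $[c\wedge y]=\bx^2-\bx'^2=0$ by Lemma \ref{lem:relations}. By Lemma \ref{lem:integrals} and \eqref{eqn:orient},
\[
\int_Y\alpha\wedge c\wedge y=-2\Bigl(\int_{L_1}\alpha-\int_{L_2}\alpha\Bigr)=-4\int_L\alpha .
\]
On $M$, take $c=\tau$ and $y=\tau\wedge d\theta$. Again $b\wedge c=0$ and $a\wedge y=0$, and $c\wedge y$ is exact by Lemma \ref{lem:relations}. By Lemma \ref{lem:integrals},
\[
\int_M\alpha\wedge c\wedge y=\pm2\,\mathrm{length}(S^1)\int_L\alpha .
\]
Both numbers are non-zero by Proposition \ref{prop:link}, so \eqref{eqn:detect} holds in both cases.
\end{proof}

It remains to compare $Y$ with $Y'$.

\begin{proposition}\label{prop:formal}
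The algebras $H^*(Y;\Q)$ and $H^*(Y';\Q)$ are isomorphic, and $Y'$ is formal.
\end{proposition}
\begin{proof}
On either manifold, $[u_1],[u_2],\bx,\bx'$ is a rational basis of $H^2$. Its representatives have pairwise disjoint supports. So the kernel $K$ of the product $\Sym^2H^2\to H^4$ contains the six mixed monomials. It also contains
\[
\mathbf q=[u_1]^2-[u_2]^2,\qquad \mathbf q'=\bx^2-\bx'^2 .
\]
The class $[u_1]^2$ pairs non-trivially with $[dt]\,H\in H^3(X)$, by \eqref{eqn:numbers}, and trivially with $[\re\Omega]$. The class $\bx^2$ pairs non-trivially with $[\re\Omega]$, by Lemma \ref{lem:integrals}. So these two classes are independent in $H^4$, and the eight elements above form a basis of $K$.

The kernel $K$ is thus the same for $Y$ and $Y'$, and the Betti numbers agree. Hence the identification of the two bases extends to an isomorphism on $H^4$ that respects products. For a closed simply connected $7$-manifold, the remaining products are determined by Poincar\'e duality. This proves the first claim.

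By \cite{CN}, a closed simply connected $7$-manifold is formal if and only if its Bianchi--Massey tensor vanishes. To define the tensor, replace each basis element of $H^2$ by its representative. This assigns an exact $4$-form $\hat k$ to each $k\in K$, and we choose primitives $\gamma(k)$ depending linearly on $k$. The tensor is the restriction of
\[
\mathcal F\colon \Sym^2K\to\R,\qquad \mathcal F(k\cdot k')=\int\gamma(k)\wedge\hat k',
\]
to the kernel of the multiplication $\Sym^2K\to\Sym^4H^2$.

For a mixed monomial $k$ we have $\hat k=0$, and we take $\gamma(k)=0$. So only $\mathbf q\cdot\mathbf q$, $\mathbf q'\cdot\mathbf q'$ and $\mathbf q\cdot\mathbf q'$ can contribute to $\mathcal F$. The first two do not occur in any element of the kernel, as the coefficients of $[u_1]^4$ and $\bx^4$ show. For the third, take $\gamma(\mathbf q)=\alpha$. On $Y'$, Lemma \ref{lem:integrals} gives
\[
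\mathcal F(\mathbf q\cdot\mathbf q')=-2\Bigl(\int_{L_1\times\{0\}}\alpha-\int_{L_1\times\{1\}}\alpha\Bigr)=0 .
\]
Hence the tensor vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Part (1) follows from Theorems \ref{theo:G2} and \ref{theo:non-formal} and Propositions \ref{prop:betti} and \ref{prop:formal}.

The manifold $M$ is simply connected, non-formal and has $b_2=3$. By Theorem \ref{theo:Spin7} and \cite[Theorem 10.6.1]{Jo}, its holonomy is $\Spin$, $\mathrm{SU}(4)$, $\mathrm{Sp}(2)$ or $\mathrm{SU}(2)\times\mathrm{SU}(2)$. As in \cite{Ba}, the last three are excluded because they would make $M$ K\"ahler, hence formal. This proves part (2).

The lower bounds on $b_2$ are those of \cite{CN} and \cite{Mi,Ca} recalled in section \ref{sec:introduction}.
\end{proof}

\end{document}
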